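\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On curve branches whose canonical module is a power of a two-generated ideal}
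\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Cuong, Kien, Matsuoka and Truong predicts that a monomial curve of embedding dimension $n$ and type $n-1$ is defined by the maximal minors of a $2\times n$ matrix, provided that its canonical module is generated by a geometric progression $1,z,\dots,z^{n-2}$ of monomials. We show that the corresponding statement for analytically irreducible curves fails in every positive characteristic, for every $n\geq 9$. In fact, already in embedding dimension eight, the canonical module of a branch can be minimally generated by a geometric progression of any length. Our branches are not constructed as monomial curves, and the conjecture for numerical semigroups remains open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be an algebraically closed field. By a \emph{branch} we mean a one-dimensional complete local domain with coefficient field $\KK$. The basic examples are the rings $\KK[[H]]\subseteq\KK[[\tau]]$, where $H$ is a numerical semigroup. The canonical module of $\KK[[H]]$ is minimally generated by the monomials $\tau^{-f}$, where $f$ runs over the pseudo-Frobenius numbers of $H$. Hence these numbers form an arithmetic progression of length $t$ exactly when $R=\KK[[H]]$ has the following property, with $z$ a power of $\tau$:
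\begin{itemize}
\item[$(\mathrm A_t)$] $R$ has Cohen-Macaulay type $t$, and $\omega_R\cong R+Rz+\dots+Rz^{t-1}$ for some $z$ in the total ring of fractions of $R$.
\end{itemize}
Writing $z=a/b$, this says that $\omega_R$ is isomorphic to the power $(a,b)^{t-1}$ of a two-generated ideal.

A branch of embedding dimension $n$ defined by the maximal minors of a $2\times n$ matrix satisfies $(\mathrm A_{n-1})$, as one sees from the Eagon-Northcott complex. Cuong, Kien, Matsuoka and Truong conjectured the converse for numerical semigroup rings: if $H$ has $n$ minimal generators and its pseudo-Frobenius numbers form an arithmetic progression of length $n-1$, then its defining ideal is generated by the maximal minors of a $2\times n$ matrix; see \cite{KiM} and \cite[Conjecture 1.1]{KoM}. For $n=3$ this goes back to Herzog \cite{He}. The conjecture is known when the pseudo-Frobenius numbers are $\alpha,2\alpha,\dots,(n-1)\alpha$ \cite{GKMT}, in maximal embedding dimension \cite{KiM}, and under a unique factorization hypothesis \cite{Ki}. A numerical criterion is given in \cite{MT}. Most recently, Kobayashi and Matsuoka \cite{KoM} used Koszul homology to prove it for Golod rings and for $n=4$.

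The hypothesis and the conclusion of the conjecture both make sense for an arbitrary branch, and for $n=3$ the implication holds in this generality by the Hilbert-Burch theorem. In this paper we ask whether it holds for all branches and, more modestly, whether $(\mathrm A_t)$ bounds $t$ by some function of the embedding dimension. We answer both questions in the negative.

More precisely, in Theorem \ref{main} we construct, in every positive characteristic and for every $t\geq2$, a branch of embedding dimension $8$ that satisfies $(\mathrm A_t)$. In arbitrary characteristic we obtain reduced standard graded rings with the same properties. It follows that for every $n\geq 9$ there is a branch of embedding dimension $n$ that satisfies $(\mathrm A_{n-1})$ and does not even have the Betti numbers of a determinantal ring, see Corollary \ref{cor}.

These results fall short of deciding the conjecture itself, which concerns monomial curves only, and we do not know whether such branches exist in characteristic zero. They show that a proof of the conjecture valid over all fields, or of any bound for the length of the progression, must use more about a monomial curve than its being a branch.

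The paper is organized as follows. In Section 1 we exhibit a monomial ideal in three variables with a system of weights that is negative on its generators and non-negative on its last syzygies. In Section 2 we turn it into a smooth curve in $\PP^1\times\PP^3$ with a long range of vanishing cohomology, see Proposition \ref{curve}. In Section 3 we find our rings as divisors on the cone over this curve.

\section{A weighted staircase}

Consider the Artinian monomial ideal
\[
Q=(x_1^5,\ x_2^5,\ x_3^5,\ x_1x_2^4x_3^3,\ x_1^2x_2x_3^4,\ x_1^3x_2^3x_3^2,\ x_1^4x_2^2x_3)\subseteq\KK[x_1,x_2,x_3].
\]
The minimal $\ZZ^3$-graded free resolution of the quotient by $Q$ has length three. For $i=1,2,3$, let $B_i$ be the list of degrees of the basis elements in homological degree $i$. These degrees belong to $\{0,\dots,5\}^3$. The list $B_1$ consists of the exponents of the seven generators. The list $B_3$ consists of the vectors $\bu+(1,1,1)$, where $\mathbf x^{\bu}$ is maximal under divisibility among the monomials outside $Q$.

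For $\bu=(u_1,u_2,u_3)$ we put $w(\bu)=w_1(u_1)+w_2(u_2)+w_3(u_3)$, where
\[
\begin{array}{c|rrrrrr}
l&0&1&2&3&4&5\\ \hline
w_1(l)&0&2&-19&26&8&-1\\
w_2(l)&0&2&-13&-22&20&-1\\
w_3(l)&0&2&-7&-25&14&-1
\end{array}
\]

\begin{lemma}\label{weights}
We have $w(\bu)\leq-1$ for all $\bu\in B_1$, and $w(\bu)\geq0$ for all $\bu\in B_3$.
\end{lemma}

\begin{proof}
The three pure powers have weight $-1$. The weights of the other generators are
\[
2+20-25,\qquad -19+2+14,\qquad 26-22-7,\qquad 8-13+2,
\]
all equal to $-3$. The next table gives the least $l$ such that $x_1^ix_2^jx_3^l\in Q$.
\[
\begin{array}{c|ccccc}
 &i=0&i=1&i=2&i=3&i=4\\ \hline
j=0&5&5&5&5&\mathbf 5\\
j=1&5&5&4&4&\mathbf 4\\
j=2&5&5&4&\mathbf 4&1\\
j=3&5&\mathbf 5&\mathbf 4&2&1\\
j=4&\mathbf 5&3&\mathbf 3&\mathbf 2&\mathbf 1
\end{array}
\]
The maximal monomials outside $Q$ correspond to the entries that exceed both their right and their lower neighbour, where entries outside the table are zero. These are printed in bold. Therefore $B_3$ consists of $(3,4,4)$, which has weight $60$, and of
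\[
(5,1,5),\ (5,2,4),\ (4,3,4),\ (2,4,5),\ (1,5,5),\ (3,5,3),\ (4,5,2),\ (5,5,1),
\]
each of which has weight $0$.
\end{proof}

\begin{remark}
No such weights exist in two variables. There, every positive exponent that occurs in a minimal generator occurs in exactly one first syzygy, so the generators and the syzygies have the same total weight.

In three variables, generic monomial ideals are resolved by planar triangulations \cite[Chapter 3]{MS}. The linear system dual to the inequalities of Lemma \ref{weights} is the one used by Felsner \cite{Fe} to look for contact representations of a triangulation by homothetic triangles. We chose $Q$ so that this system has no non-zero non-negative solution.
\end{remark}

\section{A smooth curve on the Segre fourfold}

Throughout this section $t\geq2$ is a fixed integer and $X=\PP^1\times\PP^3\subseteq\PP^7$. For a sheaf $\cF$ on $X$ we abbreviate $\cF(q,q)$ to $\cF(q)$. The \emph{slope} of the line bundle $\cO_X(a,b)$ is $a-b$. By the K\"unneth formula, a line bundle $L$ on $X$ satisfies
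\begin{equation}\label{kunneth}
\begin{aligned}
&H^1(L)=0\quad\text{if its slope is at least }-1,\\
&H^2(L)=0\quad\text{always},\\
&H^3(L)=0\quad\text{if its slope is at most }3.
\end{aligned}
\end{equation}

For $1\leq i\leq 3$ and $1\leq l\leq5$, choose a very ample line bundle $L_{il}$ of slope $t\,(w_i(l)-w_i(l-1))$ and a general section $f_{il}$ of $L_{il}$. By Bertini's theorem, the $f_{il}$ that vanish at any given point of $X$ are part of a regular system of parameters at that point. For $\bu\in\{0,\dots,5\}^3$, set
\[
L_\bu=\bigotimes_{i=1}^3\bigotimes_{l\leq u_i}L_{il},\qquad f_\bu=\prod_{i=1}^3\prod_{l\leq u_i}f_{il}\in H^0(L_\bu).
\]
Then $L_\bu$ has slope $t\,w(\bu)$. Let $\Gamma_0\subseteq X$ be the scheme defined by the sections $f_\bu$ with $\bu\in B_1$. This way of lifting a monomial ideal goes back to Hartshorne \cite{Ha}.

\begin{lemma}\label{nodal}
The scheme $\Gamma_0$ is a reduced curve with at most nodes as singularities. Moreover, there is an exact sequence
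\[
0\to\cF_3\to\cF_2\to\cF_1\to\cO_X\to\cO_{\Gamma_0}\to0,\qquad \cF_i=\bigoplus_{\bu\in B_i}L_\bu^{-1}.
\]
\end{lemma}

\begin{proof}
Take variables $y_{il}$ and define monomials $y_\bu$ in the same way as $f_\bu$. The ideal $Q'=(y_\bu : \bu\in B_1)$ is the polarization of $Q$. It is squarefree and perfect of height three. Its minimal resolution is obtained from that of $Q$ by replacing each entry $\lambda\,\mathbf x^{\bu}/\mathbf x^{\bv}$, where $\lambda\in\KK$, with $\lambda\,y_\bu/y_\bv$, see \cite[Theorem 3.3]{GPW}. Substituting $f_{il}$ for $y_{il}$ gives the complex in the statement.

Fix $p\in X$, trivialize the line bundles near $p$, and let $\Sigma$ be the set of pairs $(i,l)$ with $f_{il}(p)=0$. The other $f_{il}$ are units at $p$, and after rescaling the bases we may replace them with $1$. Setting variables equal to $1$ preserves the exactness of a multigraded complex. Furthermore, the map
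\[
\KK[y_{il}:(i,l)\in\Sigma]\to\cO_{X,p},\qquad y_{il}\mapsto f_{il},
\]
is flat. Hence the complex is exact at $p$.

Since $Q'$ contains $y_{i1}\cdots y_{i5}$ for $i=1,2,3$, each of its minimal primes has the form $(y_{1a},y_{2b},y_{3c})$. As $|\Sigma|\leq4$, the ideal of $\Gamma_0$ at one of its points is therefore either $(e_1,e_2,e_3)$ or $(e_1,e_2,e_3e_4)$, for a suitable regular system of parameters $e_1,\dots,e_4$.
\end{proof}

We now pass to a general link of $\Gamma_0$, following the method of Peskine and Szpiro \cite{PS}. Let $d\gg0$, let $g_1,g_2,g_3$ be general elements of $W=H^0(\cI_{\Gamma_0}(d))$, and let $Z$ be their zero scheme. Define $\Gamma$ by
\[
\cI_\Gamma=\cI_Z:\cI_{\Gamma_0}.
\]
We include a proof of the next lemma because we need it in positive characteristic.

\begin{lemma}\label{smooth}
The scheme $Z$ is a curve, and $\Gamma$ is a non-empty smooth curve.
\end{lemma}

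\begin{proof}
Write $\cI=\cI_{\Gamma_0}$. We may assume that $\cI(d-1)$ is globally generated. Then $W$ maps onto $\cI_p/\fm_p^2\cI_p$ for every $p\in X$.

Let $p\notin\Gamma_0$. The triples in $W^3$ that vanish at $p$ and have linearly dependent differentials there form a subset of codimension $3+2>\dim X$. Thus $Z$ is a smooth curve away from $\Gamma_0$. In particular $\dim Z=1$.

Let $p\in\Gamma_0$. Choose three generators $e_1,e_2,e_3$ of $\cI_p$ and write $g_i=\sum_j c_{ij}e_j$. If $C=(c_{ij})$, then
\[
\cI_{\Gamma,p}=(g_1,g_2,g_3,\det C).
\]
For a general triple, $\det C$ does not vanish at any of the finitely many nodes, so the nodes do not lie on $\Gamma$.

Suppose that $p$ is a smooth point of $\Gamma_0$. As the triple varies, the image of $C$ ranges over all $3\times 3$ matrices with entries in $\cO_{\Gamma_0,p}/\fm_p^2\cong\KK[\varepsilon]/(\varepsilon^2)$. Those with determinant zero form a subset of codimension $2>\dim\Gamma_0$. Hence, for a general triple, $\det C$ has only simple zeros on $\Gamma_0$. At such a zero $C(p)$ has rank two, and after local changes of generators we have $C=\operatorname{diag}(1,1,c)$. Then $\cI_{\Gamma,p}=(e_1,e_2,c)$, and $e_1,e_2,e_3,c$ is a regular system of parameters. So $\Gamma$ is smooth at $p$.

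Finally, $\Gamma$ is not empty because $\deg Z=4d^3>\deg\Gamma_0$.
\end{proof}

\begin{proposition}\label{curve}
For $d\gg0$ the following statements hold.
\begin{enumerate}
\item $H^1(\cI_\Gamma(q+j,q))=0$ for all $q\in\ZZ$ and all $0\leq j\leq t$.
\item $H^0(\cI_\Gamma(1,1))=H^0(\cI_\Gamma(t-1,0))=0$.
\end{enumerate}
In particular, $\Gamma$ is an irreducible, non-degenerate and projectively normal curve in $\PP^7$.
\end{proposition}

\begin{proof}
By Serre vanishing, the surjection $\cO_Z\to\cO_{\Gamma_0}$ lifts to a map from the Koszul complex of $g_1,g_2,g_3$ to the resolution of Lemma \ref{nodal}. The mapping cone of the dual map, twisted by $\cO_X(-3d)$, resolves $\cO_\Gamma$, see \cite[\S2]{PS}. After cancelling the two copies of $\cO_X(-3d)$, we obtain an exact sequence
\[
0\to\cG_3\to\cG_2\to\cG_1\to\cI_\Gamma\to0,
\]
where
\[
\cG_1=\cF_3^\vee(-3d)\oplus\cO_X(-d)^{3},\quad
\cG_2=\cF_2^\vee(-3d)\oplus\cO_X(-2d)^{3},\quad
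\cG_3=\cF_1^\vee(-3d).
\]
By Lemma \ref{weights}, every summand of $\cG_1$ has slope at least $0$, and every summand of $\cG_3$ has slope at most $-t$.

(1) Twisting by $\cO_X(q+j,q)$ increases slopes by $j$. So \eqref{kunneth} gives
\[
H^1(\cG_1(q+j,q))=H^2(\cG_2(q+j,q))=H^3(\cG_3(q+j,q))=0,
\]
and the assertion follows.

(2) Fix $(a,b)$. For $d\gg0$, every summand of every $\cG_i(a,b)$ has both degrees at most $-4$, so it has cohomology only in degree four. Therefore $H^0(\cI_\Gamma(a,b))=0$.

The case $q=j=0$ of (1) shows that the smooth curve $\Gamma$ is connected. The case $j=0$ gives projective normality, and (2) gives non-degeneracy.
\end{proof}

\section{Branches of embedding dimension eight}

To obtain an analytically irreducible divisor on the cone over $\Gamma$, we need a section of a prescribed line bundle that vanishes at one point only. Over the algebraic closure of a finite field this is always possible after a twist. The next lemma is a form of a theorem of Bogomolov and Tschinkel \cite{BT}. We prove it in the version that we use.

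\begin{lemma}\label{point}
Let $C$ be a smooth irreducible projective curve over $\overline{\FF}_p$. Let $D$ and $E$ be divisors on $C$ with $\deg E>0$. Then there is a point $P\in C$ such that $D+mE$ is linearly equivalent to a positive multiple of $P$ for arbitrarily large $m$.
\end{lemma}

\begin{proof}
We may assume that $\ell=\deg D$ is positive. Let $J$ be the Jacobian of $C$. The group $J(\overline\FF_p)$ is divisible and torsion. Hence there is a class $y$ of degree one with $\ell y=[D]$, and $y$ has finite order $n$ in $G=\Pic(C)/\ZZ[E]$.

It suffices to find $P$ such that the order $r$ of $[P]-y$ in $J$ is prime to $n$. Indeed, every integer $e$ with $e\equiv\ell \pmod n$ and $e\equiv0\pmod r$ then satisfies $e[P]=ey=[D]$ in $G$. So $eP$ is linearly equivalent to $D+mE$ for some $m$, and $m$ tends to infinity with $e$.

Choose a finite field $\FF_q$ over which $C$ and $y$ are defined. Let $N$ be a power of $n$ that kills the $n$-power torsion of $J(\FF_q)$. Consider
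\[
C'=\{(P,\xi)\in C\times J \ :\ [P]-y=N\xi\}.
\]
Multiplication by $N$ is a purely inseparable isogeny followed by an \'etale isogeny. The pull-back to $C$ of an \'etale isogeny onto $J$ is connected \cite[\S9]{Mi}. It is also smooth, hence irreducible. As a purely inseparable isogeny is a universal homeomorphism, $C'$ is geometrically irreducible. By the Weil bounds, $C'$ has a point $(P,\xi)$ over $\FF_{q^\mu}$ for every large $\mu$.

Take for $\mu$ a large prime that exceeds the order of the $q$-Frobenius on the finite group $J[nN](\overline\FF_p)$. Then every point of $J[nN]$ that is rational over $\FF_{q^\mu}$ is rational over $\FF_q$, and so it is killed by $N$. It follows that $N\cdot J(\FF_{q^\mu})$ has no non-zero element killed by $n$. Thus the order of $[P]-y=N\xi$ is prime to $n$.
\end{proof}

The construction below is modelled on that of Gorenstein rings as twisted anticanonical divisors, see \cite[Chapter 5]{KMMNP}.

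\begin{theorem}\label{main}
Let $\KK$ be an algebraically closed field and let $t\geq2$.
\begin{enumerate}
\item There is a reduced one-dimensional standard graded $\KK$-algebra of embedding dimension $8$ that satisfies $(\mathrm A_t)$.
\item If $\KK$ has positive characteristic, then there is a branch over $\KK$ of embedding dimension $8$ that satisfies $(\mathrm A_t)$, with $z$ of positive valuation.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the curve of Proposition \ref{curve}. In case (2), we construct it over $\overline\FF_p$ and then extend scalars to $\KK$. Its homogeneous coordinate ring
\[
T=\bigoplus_{q\geq0} H^0(\cO_\Gamma(q))
\]
is a normal two-dimensional domain of embedding dimension $8$. Let $\fm$ be its graded maximal ideal.

For a line bundle $\cF$ on $\Gamma$, the module $H^0_*(\cF)=\bigoplus_{q\in\ZZ} H^0(\cF(q))$ is reflexive of rank one. We have $\omega_T=H^0_*(\omega_\Gamma)$ and
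\[
\Hom_T(H^0_*(\cF),H^0_*(\cG))=H^0_*(\cF^{-1}\otimes\cG).
\]
Put
\[
M=H^0_*(\cO_\Gamma(t-1,0)),\qquad \cL=\cO_\Gamma(t-1,0)\otimes\omega_\Gamma^{-1}.
\]
By Proposition \ref{curve}(1), $M$ is a quotient of $\bigoplus_qH^0(\cO_X(q+t-1,q))$, which is generated in degree zero over the coordinate ring of $X$. By Proposition \ref{curve}(2), the two modules agree in degree zero. Hence, if $s_0,s_1$ are coordinates on $\PP^1$, then $M$ is minimally generated by the $t$ elements
\[
\epsilon_j=s_0^js_1^{t-1-j},\qquad 0\leq j\leq t-1.
\]

\smallskip
\emph{Step 1: divisors on the cone.}
Let $m\gg0$, and let $g\in H^0_*(\cL)$ be a non-zero element whose homogeneous components have degree at least $m$. Consider the ideal
\[
\fa=g\cdot H^0_*(\cL^{-1})\subseteq T.
\]
As $m$ is large, we have
\begin{equation}\label{deep}
\fa\subseteq\fm^2\qquad\text{and}\qquad g\,\omega_T\subseteq\fm M.
\end{equation}
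The ideal $\fa$ is reflexive, so $T/\fa$ is Cohen-Macaulay of dimension one. Apply $\Hom_T(-,\omega_T)$ to the sequence $0\to\fa\to T\to T/\fa\to0$. Since $\Hom_T(H^0_*(\cL^{-1}),\omega_T)=M$, we get
\[
\omega_{T/\fa}=\Ext^1_T(T/\fa,\omega_T)\cong M/g\,\omega_T.
\]
Let $R$ be $T/\fa$ in case (1), where $g$ will be homogeneous, and let $R$ be the $\fm$-adic completion of $T/\fa$ in case (2). By \eqref{deep}, $R$ has embedding dimension $8$, and $\omega_R$ is minimally generated by the images of $\epsilon_0,\dots,\epsilon_{t-1}$.

Suppose now that $R$ is reduced and that, for some linear form $x$ on $\PP^3$, the element $b=s_1x\in T_1$ is a non-zerodivisor of $R$. Put $a=s_0x$ and $z=a/b$. Since $R$ is reduced, $\omega_R$ is isomorphic to a fractional ideal that contains a non-zerodivisor. The relations $b\,\epsilon_{j+1}=a\,\epsilon_j$ give $\epsilon_j=z^j\epsilon_0$ in this fractional ideal. Therefore $\epsilon_0$ is a non-zerodivisor and
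\[
\omega_R\cong R+Rz+\dots+Rz^{t-1}.
\]
So $R$ satisfies $(\mathrm A_t)$. It remains to choose $g$, $s_1$ and $x$.

\smallskip
\emph{Step 2: proof of (1).}
The line bundle $\cL(m)$ is very ample, so a general $g\in H^0(\cL(m))$ has a reduced divisor on $\Gamma$. Then $R$ is the homogeneous coordinate ring of this finite set of points. Choose $s_1$ and $x$ that vanish at none of these points, and apply Step 1.

\smallskip
\emph{Step 3: proof of (2).}
By Lemma \ref{point}, there are a point $P\in\Gamma$, an integer $m\gg0$ and a section $g'\in H^0(\cL(m))$ with divisor $eP$, where $e>0$. Choose $g''\in H^0(\cL(m+1))$ with $g''(P)\neq0$, and set $g=g'+g''$.

Let $Y\to\operatorname{Spec}T$ be the blow-up of the vertex. Thus $Y$ is the total space of $\cO_\Gamma(-1)$, and the exceptional curve is the zero section. If $v$ is a local fibre coordinate, then $g$ pulls back to $v^m(g'+vg'')$. Let $\Delta\subseteq Y$ be the divisor defined by $g'+vg''$.

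The divisor $\Delta$ meets the zero section only at $P$. Hence the proper map $\Delta\to\operatorname{Spec}T/\fa$, which is an isomorphism away from the vertex, is finite and has $P$ as its only point over the vertex. If $\tau$ is a local parameter of $\Gamma$ at $P$, then the equation of $\Delta$ at $P$ has the form
\[
\tau^e\cdot(\text{unit})+v\cdot(\text{unit})=0.
\]
So $\Delta$ is smooth at $P$, with completed local ring $\KK[[\tau]]$. We obtain a finite map $R\to\KK[[\tau]]$ whose kernel and cokernel have finite length. The kernel is zero because $R$ is Cohen-Macaulay. Thus $R$ is a branch with normalization $\KK[[\tau]]$.

Choose the coordinates so that $s_0(P)=0$, and choose $x$ with $x(P)\neq0$. Then $b$ is a unit multiple of $v$ in $\KK[[\tau]]$, so $b\neq0$ and Step 1 applies. The element $z$ is the expansion at $P$ of the rational function $s_0/s_1$ on $\Gamma$. It is non-zero by Proposition \ref{curve}(2), and it vanishes at $P$. Hence it has positive valuation.
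\end{proof}

By adjoining roots we can raise the embedding dimension until it exceeds the type by one.

\begin{corollary}\label{cor}
Let $\KK$ be an algebraically closed field of positive characteristic and let $n\geq9$. There is a branch $R=\KK[[X_1,\dots,X_n]]/I$ of embedding dimension $n$ that satisfies $(\mathrm A_{n-1})$, and whose Betti numbers differ from those of the Eagon-Northcott complex of a $2\times n$ matrix. In particular, $I$ is not generated by the maximal minors of such a matrix.
\end{corollary}

\begin{proof}
Let $R_8$ be the branch given by Theorem \ref{main}(2) for $t=n-1$. Given a branch $R_i$ of embedding dimension $i$, choose a non-zero element $c$ in the square of its maximal ideal, and an integer $r\geq2$ prime to the valuation of $c$. Put
\[
R_{i+1}=R_i[[U]]/(U^r-c).
\]
This ring is free of rank $r$ over $R_i$, and $U^r-c$ is irreducible over the field of fractions of $R_i$. So $R_{i+1}$ is a branch, of embedding dimension $i+1$. Its canonical module is $\omega_{R_i}\otimes_{R_i}R_{i+1}$. Therefore $R=R_n$ satisfies $(\mathrm A_{n-1})$.

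Let $\beta_i(\xi)$ be the generating polynomial of the Betti numbers of $R_i$ over a power series ring in $i$ variables. Then $\beta_8(-1)=0$ and $\beta_{i+1}(\xi)=(1+\xi)\beta_i(\xi)$. Since $n\geq9$, the polynomial $\beta_n$ is divisible by $(1+\xi)^2$. On the other hand, the Eagon-Northcott complex has Betti polynomial
\[
1+\sum_{i=1}^{n-1}i\binom{n}{i+1}\xi^i=\frac{1+\xi}{\xi}+n(1+\xi)^{n-1}-\frac{(1+\xi)^n}{\xi},
\]
which has a simple zero at $\xi=-1$.

Finally, suppose that $I$ is generated by the maximal minors of a $2\times n$ matrix. If an entry were a unit, then $I$ would be generated by $n-1$ elements, which is impossible because $R$ is not Gorenstein. As $I$ has height $n-1$, the Eagon-Northcott complex would then be the minimal resolution of $R$, a contradiction.
\end{proof}

\begin{remark}
The generators $1,z,\dots,z^{n-2}$ of $\omega_R$ in Corollary \ref{cor} have valuations $0,\alpha,\dots,(n-2)\alpha$ for some $\alpha>0$. This does not make the value semigroup of $R$ a counterexample to the original conjecture, because the embedding dimension and the type of a value semigroup can both be larger than those of the branch.
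\end{remark}

\end{document}
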